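# Richardson–Lucy iterates converge in total variation under a small-ball condition and can diverge without it

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Richardson–Lucy iteration is the EM algorithm for a positive integral equation. It converges in finite dimensions. In infinite dimensions its residual is known to tend to zero, but convergence of the iterates in total variation has, to our knowledge, remained open. We regard each step as the Kullback–Leibler (KL) mean of a random distribution and compare the iterates with distributions that do not solve the equation. If some solution has finite KL divergence from the starting point and satisfies a small-ball condition, the iterates converge in total variation and in KL divergence. The condition holds for every kernel bounded above and below. We obtain the same conclusion for Gaussian mixtures with compactly supported starting point, and we show that early stopping is a strongly convergent regularization method. Neither hypothesis can be dropped. In particular, the iterates can diverge when the data are exact and the solution is unique and has bounded density with respect to the starting point.

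## 1. Introduction

Vos and Wu [17], building on Wu and Vos [18], regard an estimator as a random distribution $\mathbf R$ and measure its loss by the KL divergence $D(P,Q)=\int\log(dP/dQ)\,dP$. Their main tool is the Pythagorean relation

$$E\,D(\mathbf R,P)=D(E\mathbf R,P)+V\mathbf R, \tag{1.1}$$

where the KL mean $E\mathbf R$ is the mixture of the values of $\mathbf R$ and $V\mathbf R=E\,D(\mathbf R,E\mathbf R)$. They combine such relations with conditioning, allow estimators to leave the model, and obtain a Rao–Blackwell theorem. In this paper we study an iteration in which every step is a KL mean.

Let $\mathbb X$ and $\mathbb Y$ be measurable spaces and let $\lambda$ be a $\sigma$-finite measure on $\mathbb Y$. Let $k\ge0$ be jointly measurable, with $\int k(x,y)\lambda(dy)=1$ for all $x$. Write $PK$ for the distribution with density $\int k(x,y)P(dx)$, and put $Kf(x)=\int k(x,y)f(y)\lambda(dy)$. Given a distribution $G$ with density $g$, a *solution* is a distribution $P$ with $PK=G$. Starting from $P_0$ with $G\ll P_0K$, the iteration of Richardson [15] and Lucy [11] is

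$$dP_{n+1}=(Kr_n)\,dP_n,\qquad r_n=g/g_n. \tag{1.2}$$

Here $g_n$ is the density of $G_n=P_nK$, and $r_n=0$ where $g_n=0$. This is also the EM algorithm for emission tomography and for estimating a mixing distribution.

For finite spaces, convergence was proved by Csiszár and Tusnády [4] and by Vardi, Shepp and Kaufman [16]. For integral equations, Mülthei and Schorr [12] and Eggermont [5] established the monotonicity properties of (1.2). These give convergence of $G_n$; see also [1, 3]. Resmerita, Engl and Iusem [14] obtained weak convergence results for the iterates, with exact and perturbed data, under boundedness assumptions. Pouchol and Verdier [13] analyzed the case of finitely many detectors and a continuous image. As far as we know, it has not been decided whether $P_n$ converges in total variation when $\mathbb X$ and $\mathbb Y$ are both infinite, even for kernels bounded above and below.

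We show that it does for a class of kernels containing that classical case, and that it does not in general. Section 2 derives the basic comparison inequality. Section 3 proves convergence and treats perturbed data. Section 4 gives two counterexamples, one for each hypothesis. Three examples are worked out in Section 5, and Section 6 discusses what remains.

## 2. Kullback–Leibler risk, expectation, and the EM step

### 2.1. Motivation

We begin with squared error. Let $A$ be an operator between Hilbert spaces with $\|A\|\le1$. Consider Landweber's iteration $x_{n+1}=x_n+A^*e_n$, where $e_n=b-Ax_n$. Expanding the squares shows that, for every point $q$,

$$\|q-x_{n+1}\|^2+\|Aq-Ax_n\|^2\le\|q-x_n\|^2+\|Aq-b\|^2. \tag{2.1}$$

If $q$ is a solution, this gives $\sum\|e_n\|^2<\infty$. To obtain strong convergence, one compares with a later iterate $x_m$. Since $\|e_n\|$ is nonincreasing, for $i<m$ we have

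$$\|x_m-x_i\|^2-\|x_m-x_{i+1}\|^2\le2\langle e_i-e_m,e_i\rangle\le4\|e_i\|^2.$$

Summing over $i$ shows that $(x_n)$ is Cauchy. The use of later iterates is familiar from the theory of nonlinear Landweber iteration in Hanke, Neubauer and Scherzer [6].

For the EM iteration, the analogue of (2.1) always holds. The analogue of the second inequality needs a hypothesis.

### 2.2. The posterior as a random distribution

Write $\|P-Q\|=\sup_A|P(A)-Q(A)|$ and $H^2(P,Q)=\int(\sqrt p-\sqrt q)^2$. We use the standard inequalities $2\|P-Q\|^2\le D(P,Q)$ and $H^2\le D\le\chi^2$. The *residual* is $\rho_n=D(G,G_n)$.

Let $J_P$ be the joint law $P(dx)k(x,y)\lambda(dy)$, and let $R_P(y)$ be the corresponding posterior of $x$ given $y$. If $Y\sim G$, then $\mathbf R_n=R_{P_n}(Y)$ is a random distribution, and (1.2) says that

$$P_{n+1}=E\mathbf R_n.$$

Let $I_n=r_n(y)J_{P_n}$. This is the law of $(x,Y)$ when $x$ is drawn from $\mathbf R_n$, and its marginals are $P_{n+1}$ and $G$. It gives no mass to $\{Kr_n=0\}$, so $I_n\ll J_{P_{n+1}}$. Hence $G\ll G_{n+1}$, and the iteration is well defined.

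The chain rule gives two Pythagorean relations. Conditioning on $x$ gives the joint-law form of (1.1),

$$D(I_n,J_P)=D(P_{n+1},P)+D(I_n,J_{P_{n+1}}). \tag{2.2}$$

Conditioning on $y$ gives

$$D(Q,P_n)=D(QK,G_n)+\int D\big(R_Q(y),R_{P_n}(y)\big)\,QK(dy). \tag{2.3}$$

The following inequalities are essentially known [4, 5, 12]. We need the first one for distributions $Q$ that are not solutions.

**Theorem 2.1 (Comparison inequality).** *For every distribution $Q$,*

$$D(Q,P_{n+1})+D(QK,G_n)\le D(Q,P_n)+D(QK,G). \tag{2.4}$$

*Moreover, $\rho_{n+1}\le\rho_n$.*

**Proof.** We may assume that the right side of (2.4) is finite. Let $\gamma$ be the integral in (2.3). Conditioning on $y$ gives $D(J_Q,I_n)=D(QK,G)+\gamma$. Passing to the $x$-marginals gives $D(Q,P_{n+1})\le D(J_Q,I_n)$. Add $D(QK,G_n)$ and use (2.3) to obtain (2.4).

Next, (2.2) gives $\rho_n=D(I_n,J_{P_n})\ge D(I_n,J_{P_{n+1}})$. Passing to the $y$-marginals shows that this is at least $\rho_{n+1}$. ∎

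**Corollary 2.1.** *For every solution $Q$ and all $m>n$,*

$$D(Q,P_m)+\sum_{i=n}^{m-1}\rho_i\le D(Q,P_n). \tag{2.5}$$

We say that a solution $P^*$ has *finite entropy* if $D(P^*,P_0)<\infty$. If such a solution exists, then $\sum\rho_n<\infty$.

## 3. Convergence of the iterates

### 3.1. A Cauchy criterion

**Theorem 3.1 (Characterization of the error).** *Suppose that a solution of finite entropy exists and that, for some constant $c$,*

$$\int(r_n-1)\,dG_m\le c\rho_n\qquad\text{for all }m>n. \tag{3.1}$$

*Then $P_n$ converges in total variation to a solution $P_\infty$, and*

$$\sum_{i\ge n}\rho_i\le D(P_\infty,P_n)\le c\sum_{i\ge n}\rho_i\longrightarrow0. \tag{3.2}$$

**Proof.** For $m>n$ we have $dP_m/dP_n=\prod_{i=n}^{m-1}Kr_i$. Since $\log u\le u-1$,

$$D(P_m,P_n)\le\sum_{i=n}^{m-1}\int(Kr_i-1)\,dP_m=\sum_{i=n}^{m-1}\int(r_i-1)\,dG_m\le c\sum_{i\ge n}\rho_i.$$

The right side tends to zero by Corollary 2.1, so $(P_n)$ is Cauchy in total variation. Its limit $P_\infty$ is a solution because $\rho_n\to0$. Letting $m\to\infty$ and using lower semicontinuity of $D$ gives the upper bound in (3.2). The lower bound is (2.5) with $Q=P_\infty$. ∎

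Two observations will be used to verify (3.1). Since $\int(r_n-1)\,dG_n=0$ and $\rho_m\le\rho_n$,

$$\int(r_n-1)\,dG_m=\int(r_n-1)(g_m-g_n)\,d\lambda,\qquad H(G_m,G_n)\le2\sqrt{\rho_n}. \tag{3.3}$$

### 3.2. The small-ball condition

**Definition 3.1.** A solution $P^*$ satisfies the *small-ball condition* with constant $\varepsilon\in(0,1]$ if

$$P^*\{x:\ k(x,y)\ge\varepsilon g(y)\}\ge\varepsilon\qquad\text{for }G\text{-almost every }y.$$

In words, every observation is reasonably likely under a fixed fraction of the mixing distribution. The condition makes no assumption about the iterates.

**Theorem 3.2 (Convergence of the Richardson–Lucy iteration).** *Let $P^*$ be a solution of finite entropy that satisfies the small-ball condition. Then $P_n$ converges in total variation to a solution, and (3.2) holds with $c=8B$, where*

$$B=\varepsilon^{-1}\exp\{(D(P^*,P_0)+\log2)/\varepsilon\}.$$

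**Proof.** For any set $A$, passing to the partition $\{A,A^c\}$ and using (2.5) gives

$$P^*(A)\log\frac1{P_n(A)}\le D(P^*,P_n)+\log2\le D(P^*,P_0)+\log2.$$

Apply this to $A=\{x:k(x,y)\ge\varepsilon g(y)\}$. Since $g_n(y)\ge\varepsilon g(y)P_n(A)$, we obtain $r_n\le B$ almost everywhere, for every $n$.

We have the identities

$$g_m-g_n=(\sqrt{g_m}-\sqrt{g_n})^2+2\sqrt{g_n}\,(\sqrt{g_m}-\sqrt{g_n}),$$

$$(r_n-1)\sqrt{g_n}=(\sqrt{r_n}+1)(\sqrt g-\sqrt{g_n}).$$

By (3.3) and the Cauchy–Schwarz inequality,

$$\int(r_n-1)\,dG_m\le(B-1)H^2(G_m,G_n)+2(\sqrt B+1)H(G,G_n)H(G_m,G_n)\le4(B+\sqrt B)\rho_n.$$

Thus (3.1) holds with $c=8B$. ∎

### 3.3. Perturbed data

**Corollary 3.1 (Early stopping).** *Assume the hypotheses of Theorem 3.1. Let $P_n^\delta$ be the iterates from $P_0$ for data $G^\delta\ll G_0$ with $D(G,G^\delta)\le\delta$. If $n(\delta)\to\infty$ and $\delta\,n(\delta)\to0$ as $\delta\to0$, then $D(P_\infty,P^\delta_{n(\delta)})\to0$.*

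**Proof.** Apply (2.4) to the perturbed iteration with $Q=P_\infty$. This gives

$$D(P_\infty,P^\delta_{n+1})\le D(P_\infty,P_n^\delta)+\delta.$$

By (3.2), it therefore suffices to prove that, for each fixed $N$ and along any sequence $\delta\to0$,

$$\|P_N^\delta-P_N\|\to0,\qquad\limsup D(P_\infty,P_N^\delta)\le D(P_\infty,P_N).$$

Both statements are trivial for $N=0$. Suppose that they hold for $N$.

Then $r_N^\delta\to r_N$ in $G$-probability. Hence the density of $I_N^\delta$ with respect to $P_0\otimes\lambda$ converges to that of $I_N$ in $I_N$-probability. Scheffé's lemma gives $\|P^\delta_{N+1}-P_{N+1}\|\to0$.

For the second statement, use

$$D(P_\infty,P^\delta_{N+1})=D(P_\infty,P^\delta_N)-\int\log Kr_N^\delta\,dP_\infty.$$

We have $(\log r_N^\delta)^-\le(\log(g/g^\delta))^++(\log(g_N^\delta/g))^+$. The first term on the right tends to zero in $L^1(G)$, and the exponential of the second has $G$-mean at most 2. So the functions $(\log r_N^\delta)^-$ are uniformly integrable under $G$.

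Fix $L\ge1$. Since $P_\infty K=G$, we have $K\min(r_N^\delta,L)\to K\min(r_N,L)$ in $L^1(P_\infty)$. By Jensen's inequality, $\log K\min(r_N^\delta,L)$ lies between $-K[(\log r_N^\delta)^-]$ and $\log L$. It is therefore uniformly integrable under $P_\infty$, and

$$\liminf\int\log Kr_N^\delta\,dP_\infty\ge\int\log K\min(r_N,L)\,dP_\infty.$$

Letting $L\to\infty$ completes the induction. ∎

## 4. Failure of convergence with exact data

In this section $\mathbb X$ and $\mathbb Y$ are countable, $\lambda$ is counting measure, and $P\psi=\int\psi\,dP$.

### 4.1. Without the small-ball condition

The small-ball condition holds whenever $\sup_xk(x,y)/g(y)$ is bounded (Section 5.1). The next theorem shows that no moment assumption on this ratio can replace boundedness.

**Theorem 4.1 (Divergence with a solution of finite entropy).** *There exist $k$, $P_0$ and $G$ with the following properties.*

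1. *There is exactly one solution $P^*$, and $P^*\le2P_0$.*
2. *The function $\sup_xk(x,y)/g(y)$ belongs to $L^p(G)$ for every $p<\infty$.*
3. *There is a set $A$ with $P^*(A)=0$ and $P_n(A)\ge1/5$ for all $n$.*

*No subsequence of $(P_n)$ converges in total variation.*

The construction moves a lump of mass along points $a_j$ in very small steps. Each step is forced by a rare output $y_t$. A slack point $c_t$ turns the equation at $y_t$ into an inequality, and a much rarer output $z_t$ keeps the slack point from losing all its mass.

Steering an iteration through many small steps is in the spirit of the Hilbert space counterexamples of Baillon [2] and Hundal [8]. The use of a lower bound on weights to follow a moving comparator goes back to Herbster and Warmuth [7].

**Proof.** Fix a large integer $j_0$. The letter $C$ denotes absolute constants that do not depend on $j_0$.

*Step 1: the model.* Put

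$$M_j=2^j,\qquad v_j=\frac1{4M_j},\qquad\tau_j=2^{-10M_j},\qquad\eta_j=\tau_j^{25M_j}.$$

Order the pairs $t=(j,s)$ with $j\ge j_0$ and $1\le s<M_j$ lexicographically, and let $t^+$ be the successor of $t$. Put $w_t=\tau_j^{3(M_j+s)}$. Since $\tau_{j+1}=\tau_j^2$, we have $w_{t^+}\le\tau_j^3w_t$. We also have $M_i\eta_i\le\tau_j^{6M_j}\le\tau_j^3w_t$ for $i=j-1,j$. Hence

$$\kappa_t:=\sum_{u>t}w_u+M_{j-1}\eta_{j-1}+M_j\eta_j\le4\tau_j^3w_t. \tag{4.1}$$

Let $\mathbb X$ consist of $0$, the points $a_j$ $(j\ge j_0)$ and the points $c_t$. Let $\mathbb Y$ consist of $*$ and the points $y_t,z_t$. For $t=(j,s)$, define

$$\psi_t(a_j)=\frac1{M_j-s},\qquad\psi_t(a_{j+1})=-\frac1s,\qquad\psi_t(c_t)=\frac1{\tau_j},$$

with $\psi_t=0$ elsewhere. Set

$$k(x,y_t)=w_t(2+\psi_t(x)),\qquad k(x,z_t)=\eta_j\mathbf 1\{x=c_t\}.$$

The output $*$ receives the remaining probability, which is at least $1/2$.

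Let $P^*(c_t)=\tau_j^2$ and $P^*(a_j)=0$, with the remaining mass at $0$, and put $G=P^*K$. Then

$$g(y_t)=w_t(2+\tau_j),\qquad g(z_t)=\eta_j\tau_j^2.$$

Suppose that $PK=G$. The outputs $z_t$ force $P(c_t)=\tau_j^2$. The outputs $y_t$ then force $sP(a_j)=(M_j-s)P(a_{j+1})$ for every $s$, so $P(a_j)=0$. Thus $P^*$ is the only solution.

The ratio in property 2 is at most 2 at $*$, and at most $\tau_j^{-2}$ at $y_t$ and $z_t$. Since $g(y_t)+g(z_t)\le4\tau_j^{3M_j}$, property 2 follows.

*Step 2: the comparators.* For $t=(j,s)$, define $Q_t$ on the points $a_i$ by

$$Q_t(a_i)=\begin{cases}0,&i<j,\\(M_j-s)v_j,&i=j,\\sv_j,&i=j+1,\\v_{i-1},&i>j+1.\end{cases}$$

For $u=(i,\sigma)$, put

$$\Delta_{t,u}=\frac{Q_t(a_{i+1})}\sigma-\frac{Q_t(a_i)}{M_i-\sigma},\qquad Q_t(c_u)=\tau_i^2+\tau_i\Delta_{t,u}\mathbf 1\{u\le t\}.$$

We always have $|\Delta_{t,u}|\le1$. If $u\le t$, then $\Delta_{t,u}\ge0$, and it vanishes when $u=t$ or $i<j-1$. Put the remaining mass at $0$, so that $Q_t(0)\ge1/2$.

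Take $P_0=Q_{(j_0,1)}$. This distribution charges every point, and $P^*\le2P_0$, which completes property 1.

By construction, $Q_t\psi_u=\tau_i-\Delta_{t,u}\mathbf 1\{u>t\}$. So $Q_tK$ and $G$ can differ only at the following outputs:

- at $y_u$ with $u>t$, by at most $w_u$;
- at $z_u$ with $i\in\{j-1,j\}$, by at most $\eta_i\tau_i$;
- at $*$, by at most $\kappa_t$.

The first two groups together contribute at most $\kappa_t$ to $\chi^2(Q_tK,G)$. The last contributes at most $2\kappa_t^2\le\kappa_t$. By (4.1),

$$D(Q_tK,G)\le8\tau_j^3w_t. \tag{4.2}$$

Only $c_u$ can produce $z_u$. Keeping just this output in (1.2) gives $P_{n+1}(c_u)\ge g(z_u)$. Therefore

$$P_n(c_u)\ge\eta_i\tau_i^2\qquad\text{for all }n\ge0. \tag{4.3}$$

*Step 3: following one comparator.* Suppose that $D(Q_t,P_{n_t})\le1/2$ at some time $n_t$. Put $T=1/(w_t\tau_j^2)$, which is an integer. Summing (2.4) and using (4.2), we obtain

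$$D(Q_t,P_n)\le D(Q_t,P_{n_t})+8\tau_j\qquad(n_t\le n\le n_t+T) \tag{4.4}$$

and

$$\sum_{n=n_t}^{n_t+T-1}D(Q_tK,G_n)\le1.$$

Choose $n_{t^+}\in[n_t,n_t+T)$ such that $P=P_{n_{t^+}}$ satisfies $D(Q_tK,PK)\le w_t\tau_j^2$. Keeping only the output $y_t$ in the Hellinger distance gives $|\sqrt{2+P\psi_t}-\sqrt{2+\tau_j}|\le\tau_j$. Hence

$$P\psi_t\le6\tau_j. \tag{4.5}$$

*Step 4: changing the comparator.* We bound $D(Q_{t^+},P)-D(Q_t,P)$ for this $P$. Write

$$D(Q,P)=\sum_x\ell(Q(x),P(x)),\qquad\ell(q,p)=q\log(q/p)-q+p\ge0,$$

and note that $\partial_q\ell(q,p)=\log(q/p)$. Since $D(Q_t,P)\le1$,

$$P(x)\ge Q_t(x)\exp\{-1-1/Q_t(x)\}\qquad\text{whenever }Q_t(x)>0. \tag{4.6}$$

There are four contributions.

(a) *The points $a_i$, when $t^+=(j,s+1)$.* Mass $v_j$ moves from $a_j$ to $a_{j+1}$. Put $\alpha=P(a_j)/Q_t(a_j)$ and $\beta=P(a_{j+1})/Q_t(a_{j+1})$. We use

$$\ell(q',p)-\ell(q,p)=\ell(q',q)+(q'-q)\log(q/p),\qquad\ell(q',q)\le(q'-q)^2/q.$$

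These show that the two points contribute at most

$$\frac{v_j}{M_j-s}+\frac{v_j}s+v_j\log\frac\alpha\beta.$$

By (4.5), $v_j(\alpha-\beta)\le P\psi_t\le6\tau_j$. By (4.6), $\beta\ge e^{-5M_j}$. Therefore

$$v_j\log\frac\alpha\beta\le\frac{v_j(\alpha-\beta)}\beta\le6\cdot2^{-2M_j}.$$

(b) *The points $a_i$, when $t^+=(j+1,1)$.* The mass at $a_j$ falls from $v_j$ to zero. Since $P(a_j)\le1$, this contributes at most $v_j(1+\log(1/v_j))$. The mass at $a_{j+1}$ is at least $1/8$ and rises by $v_{j+1}$. By (4.6), this contributes at most $Cv_j$. The other points $a_i$ keep their masses.

(c) *The points $c_u$.* Only those with $i\in\{j-1,j\}$ change. There are fewer than $2M_j$ of them, and each mass changes by at most $\tau_{j-1}$. By (4.3), each contributes at most

$$\tau_{j-1}\Big(1+\log\frac1{\tau_{j-1}}+\log\frac1{\eta_i\tau_i^2}\Big)\le CM_j^2\tau_{j-1}.$$

(d) *The point $0$.* Its mass stays above $1/2$. It changes by at most $2M_j\tau_{j-1}$, and by a further $v_j$ at most in case (b). By (4.6), the contribution is at most $C$ times the size of the change.

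*Step 5: conclusion.* For fixed $j$, sum these contributions and the term $8\tau_j$ from (4.4) over $1\le s<M_j$. The total is at most

$$Cv_j(1+\log M_j)+CM_j\big(2^{-2M_j}+M_j^3\tau_{j-1}\big)\le Cj2^{-j}.$$

Choose $j_0$ so that the sum of these bounds over $j\ge j_0$ is at most $1/200$. Start with $n_{(j_0,1)}=0$, where the divergence is zero. By induction, Steps 3 and 4 apply to every $t$, and

$$D(Q_t,P_n)\le1/200\qquad(n_t\le n\le n_{t^+}).$$

For these $n$, Pinsker's inequality gives $\|Q_t-P_n\|\le1/20$. Hence $P_n\{a_j,a_{j+1}\}\ge1/5$. A fixed distribution can satisfy this for only finitely many $j$, so $n_t\to\infty$. Property 3 follows with $A=\{a_j:j\ge j_0\}$.

Finally, $\rho_n\to0$ by Corollary 2.1. Any limit point in total variation would therefore be a solution, and hence equal to $P^*$. This contradicts property 3. ∎

**Remark 4.1 (Weak convergence can also fail).** Add a point $0'$ with $k(0',\cdot)=k(0,\cdot)$ and $P_0(0')=0$. Let the $a_j$ with odd $j$ converge to $0'$, and let all the other points $a_j,c_t$ accumulate only at $0$. Then $\mathbb X$ is compact and metrizable, and each $k(\cdot,y)$ is continuous.

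The set $U=\{0'\}\cup\{a_j:j\text{ odd}\}$ is both open and closed. The mass $Q_{(j,1)}(U)$ tends to $1/4$ along odd $j$ and to zero along even $j$. Since $\|Q_t-P_{n_t}\|\le1/20$, the iterates do not converge weakly.

### 4.2. Without finite entropy

**Theorem 4.2 (Divergence with a kernel bounded above and below).** *There exist $k$, $P_0$ and $G$ such that $\sup_xk(x,y)\le2\inf_xk(x,y)$ for all $y$, there is exactly one solution $P^*$, and $P^*\ll P_0$, but $P_n$ does not converge in total variation.*

**Proof.** Let $\mathbb X=\{0\}\cup\{a_j,b_j:j\ge1\}$ and $\mathbb Y=\{*\}\cup\{y_j,z_j:j\ge1\}$. Put

$$\pi_j=2^{-j-2},\qquad w_1=1/16,\qquad w_{j+1}=2^{-12}\pi_j^2w_j,\qquad\psi_j=\mathbf 1_{\{b_j\}}+2\pi_j\mathbf 1_{\{a_j\}}.$$

Define

$$k(x,y_j)=w_j(1+\psi_j(x)),\qquad k(x,z_j)=w_{j+1}(1+\mathbf 1\{x=a_j\}).$$

The output $*$ receives the remaining probability, which is at least $1/2$. The kernel has the stated property, so $r_n\le2$.

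Let $P^*(b_j)=\pi_j$ and $P^*(0)=3/4$, and put $G=P^*K$. The outputs $z_j$ and $y_j$ show that $P^*$ is the only solution.

Define recursively

$$C_j=-\log\min\{\pi_j,\epsilon_1,\dots,\epsilon_{j-1}\},\qquad T_j=\Big\lceil\frac{512C_j}{w_j\pi_j^2}\Big\rceil,\qquad\epsilon_j=2^{-T_j-2}\pi_j.$$

Let $P_0(a_j)=\pi_j$ and $P_0(b_j)=\epsilon_j$, with the remaining mass at $0$.

Let $Q_j$ give mass $\pi_i$ to $b_i$ for $i<j$, mass $1/2$ to $a_j$, and the rest to $0$. Then $D(Q_j,P_0)\le C_j$. The distributions $Q_jK$ and $G$ differ only at $z_j$, at the $y_i$ with $i>j$, and at $*$. The $\chi^2$ calculation used for (4.2) gives $D(Q_jK,G)\le6w_{j+1}$.

Summing (2.4), we find some $n<T_j$ with

$$D(Q_jK,G_n)\le C_j/T_j+6w_{j+1}\le w_j(\pi_j/16)^2.$$

Since $Q_j\psi_j=\pi_j$, keeping only $y_j$ in the Hellinger distance gives $P_n\psi_j\ge3\pi_j/4$. But $P_n(b_j)\le2^n\epsilon_j\le\pi_j/4$, so $P_n(a_j)\ge1/4$.

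Thus $\sup_nP_n(a_j)\ge1/4$ for every $j$. This is impossible for a sequence that converges in total variation. ∎

Both examples transfer to densities on $[0,1]$ with a uniform starting density. Replace each point $x$ by an interval of length $P_0(x)$ on which $k(\cdot,y)$ is constant. The iterates are then step functions with the same masses, and they fail to converge in $L^1$.

## 5. Examples

### 5.1. Bounded and weakly singular kernels

Suppose that, for some $p>1$ and $M<\infty$,

$$\int(k(x,y)/g(y))^p\,P^*(dx)\le M\qquad\text{for }G\text{-almost every }y.$$

With $A=\{x:k(x,y)\ge g(y)/2\}$, Hölder's inequality gives

$$1=\int\frac{k(x,y)}{g(y)}\,P^*(dx)\le\frac12+M^{1/p}P^*(A)^{1-1/p}.$$

So the small-ball condition holds. This covers:

- every kernel with $0<c_1\le k\le c_2$;
- every bounded kernel when $g$ is bounded away from zero, including point spread functions of compact support;
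- kernels on an interval with $k(x,y)\le C|x-y|^{-\alpha}$, $\alpha<1$, when $P^*$ has a bounded density and $g$ is bounded away from zero.

In the first two cases, on a bounded domain with a uniform starting density, the iterates converge in $L^1$ whenever there is a solution with density $f$ satisfying $\int f\log f<\infty$.

### 5.2. Gaussian mixtures

Let $k(x,\cdot)$ be the $N(x,I_d)$ density on $\mathbb R^d$. Let $P_0$ be supported in the ball of radius $M\ge1$ about the origin, and let $G=P^*K$ with $D(P^*,P_0)<\infty$. The small-ball condition can fail in the tails, but Theorem 3.1 still applies.

Any two mixture densities $f,\tilde f$ with mixing distributions in this ball satisfy

$$\chi^2(f,\tilde f)\le C_{M,d}\,H^2(f,\tilde f). \tag{5.1}$$

This comparison is due to Jia, Polyanskiy and Wu [9]. We include a short proof.

The function $u=\log(f/\tilde f)$ is $2M$-Lipschitz and satisfies $u(y)\le2M|y|+M^2/2$. The radial derivative of $\log f$ at $y$ is at most $M-|y|$. For an integer $t\ge t_0=\lceil3M^2\rceil$, put $A_t=\{t<u\le t+1\}$ and $h=t/(6M)$. On $A_t$ we have $|y|\ge2h$.

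The map $y\mapsto y-hy/|y|$ is injective on $A_t$ and has Jacobian at least $2^{1-d}$. It sends $A_t$ into $\{u\ge2\}$ and increases $\log f$ by at least $h(h-M)$. Hence

$$\int_{A_t}fe^u\le2^{d-1}e^{t+1-h(h-M)}\int_{\{u\ge2\}}f.$$

The coefficients are summable in $t$, and $\int_{\{u\ge2\}}f\le(1-e^{-1})^{-2}H^2(f,\tilde f)$. This bounds the part of $\chi^2$ coming from $\{u>t_0\}$. On $\{u\le t_0\}$, the $\chi^2$ integrand is at most $(1+e^{t_0/2})^2(\sqrt f-\sqrt{\tilde f})^2$. This proves (5.1).

Now (3.3) and the Cauchy–Schwarz inequality give

$$\int(r_n-1)\,dG_m\le\{\chi^2(G,G_n)\,\chi^2(G_m,G_n)\}^{1/2}\le2C_{M,d}\,\rho_n.$$

Gaussian mixtures are identifiable, so Theorem 3.1 yields $D(P^*,P_n)\to0$. The mixing distribution is recovered in total variation without any smoothness assumption.

### 5.3. Maximum likelihood when there is no solution

Let $G$ be any distribution on $\mathbb Y$, possibly an empirical one. The EM step for maximizing $\int\log(\int k\,dP)\,dG$ multiplies $P_n$ by $\int k(x,y)/g_n(y)\,G(dy)$.

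Suppose that $P^*$ has a mixture density $g^*$ that is positive and finite $G$-almost everywhere, and that

$$\int\frac{k(x,y)}{g^*(y)}\,G(dy)\le1\qquad\text{for all }x.$$

This is the usual first-order condition for a maximizer; see Lindsay [10].

Take $k/g^*$ as a new kernel with respect to $G$, and add one output of $G$-probability zero to carry any missing mass. The new equation has $P^*$ as an exact solution, and the iterates are unchanged. The residual becomes the log-likelihood gap $\int\log(g^*/g_n)\,dG$.

By Theorem 3.2, the iterates converge in total variation to a maximizer whenever $D(P^*,P_0)<\infty$ and the small-ball condition holds with $g^*$ in place of $g$. If $G$ has finite support, the small-ball condition is automatic. For finite $\mathbb X$ this recovers the classical theorem of [4, 16].

## 6. Discussion

Both the positive and the negative results come from comparing the iterates with distributions outside the solution set, much as Vos and Wu [17] compare with estimators outside the model. In Section 3 the comparison is with a later iterate. In Section 4 it is with a distribution that satisfies only the equations the iteration has had time to resolve.

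The proof of Theorem 3.2 also locates the source of divergence. With a solution of finite entropy, total variation convergence can fail only if the ratios $g/g_n$ are not uniformly bounded. A large ratio lets one EM step restore a point whose mass had become negligible. This is the role of (4.3), and it has no counterpart in Landweber's iteration.

The small-ball condition is sufficient, but Section 5.2 shows that it is not necessary for an individual kernel. We have not decided convergence for Gaussian mixtures when $P_0$ has unbounded support. Nor have we treated the continuous Radon transform, whose kernel has no density. Theorem 4.1 shows that a proof in either case must use properties of the particular kernel.
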